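\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathsf{ShortLex}}
\newcommand{\PI}{\textup{(P$_I$)}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Arbitrary generating sets of relatively hyperbolic groups]{Arbitrary generating sets of relatively hyperbolic groups and applications to growth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

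\begin{abstract}
Antol\'in and Ciobanu showed that five properties of Cayley graphs, among them the falsification by fellow traveler property (FFTP) and geodesic biautomaticity, pass from the parabolic subgroups to a relatively hyperbolic group $G$ once the generating set is suitably enlarged. We give a necessary and sufficient condition for each of these properties to hold for an arbitrary finite generating set of $G$. When the parabolic subgroups are proper, we deduce that some generating set of $G$ has FFTP if and only if every parabolic subgroup acts freely and cocompactly on a graph with FFTP, and that all generating sets have FFTP if and only if $G$ is hyperbolic.

In contrast, we prove that a group hyperbolic relative to virtually abelian subgroups has rational growth series, and rational complete growth series, with respect to every finite generating set. This covers all limit groups and all geometrically finite hyperbolic groups.
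\end{abstract}

\maketitle

\section{Introduction}

Generating sets in this paper are finite and generate the group as a monoid. They carry a total order whenever $\SL$ is involved. We study the following properties of a generating set, whose definitions are recalled in Section \ref{sec:prelim}:
\begin{itemize}
\item[(P1)] the falsification by fellow traveler property (FFTP),
\item[(P2)] $\SL$ is a biautomatic structure,
\item[(P3)] there is a geodesic biautomatic structure,
\item[(P4)] the bounded conjugacy diagrams property (BCD),
\item[(P5)] the neighboring shorter conjugate property (NSC).
\end{itemize}
For $I\subseteq\{1,\dots,5\}$, let \PI{} be the conjunction of the (P$i$) with $i\in I$. A group is \emph{\PI-completable} if each of its generating sets is contained in one that has \PI. Antol\'in and Ciobanu \cite[Theorem 1.1]{AC} proved that a finitely generated group hyperbolic relative to \PI-completable subgroups is \PI-completable.

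The five properties make sense for any locally finite graph with a free cocompact group action. In that setting we can weaken the hypothesis on the parabolic subgroups until it becomes necessary.

\begin{thm}\label{thm:summary}
Let $G$ be a finitely generated group, hyperbolic relative to a family $\{H_\om\}_{\om\in\Omega}$ of proper subgroups, and let $I\subseteq\{1,\dots,5\}$. Consider the following conditions.
\begin{itemize}
\item[{\rm(a)}] $G$ is \PI-completable.
\item[{\rm(b)}] Some generating set of $G$ has \PI.
\item[{\rm(c)}] $G$ acts freely and cocompactly on a graph with \PI.
\item[{\rm(d)}] Every $H_\om$ acts freely and cocompactly on a graph with \PI.
\end{itemize}
Conditions {\rm(c)} and {\rm(d)} are equivalent. If $G$ has no non-trivial finite normal subgroup, they are equivalent to {\rm(b)}. If $I\subseteq\{1,2,3\}$ or $\{1,5\}\subseteq I\subseteq\{1,2,3,5\}$, then all four are equivalent for every $G$.
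\end{thm}

Behind Theorem \ref{thm:summary} is a criterion that involves no change of generating set. Given a generating set $X$ of $G$ and $r\geq0$, let $N$ be the set of products $hg$ with $h\in H_\om$ and $|g|_X\leq r$. For every geodesic of the Cayley graph $\ga(G,X)$ that joins two points of $N$ and otherwise avoids $N$, attach to $N$ a new arc of the same length. We call the result the \emph{peripheral graph} $\Delta_\om(X,r)$. For large $r$ it is locally finite, and $H_\om$ acts on it freely and cocompactly.

\begin{thm}\label{thm:criterion}
Let $G$ be hyperbolic relative to $\{H_\om\}_{\om\in\Omega}$, and let $X$ be any finite generating set of $G$. For all sufficiently large $r$ and every $i\in\{1,\dots,5\}$, the pair $(G,X)$ has {\rm(P$i$)} if and only if every $\Delta_\om(X,r)$ has {\rm(P$i$)}.
\end{thm}

Our arguments also recover the theorem of Antol\'in and Ciobanu for every $I$ (Remark \ref{rem:AC}). We now describe some applications.

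\subsection{The falsification by fellow traveler property}
Neumann and Shapiro \cite{NS} isolated FFTP from the work of Cannon \cite{Cannon}, and showed that it implies regularity of the language of geodesics and rationality of the growth series. Graphs with FFTP that are not Cayley graphs were studied by Antol\'in \cite{A}. Theorem \ref{thm:summary} turns such graphs into generating sets.

\begin{cor}\label{cor:fftp}
Let $G$ be finitely generated and hyperbolic relative to proper subgroups $\{H_\om\}_{\om\in\Omega}$.
\begin{itemize}
\item[{\rm(i)}] If every $H_\om$ acts properly and cocompactly on a locally finite graph with FFTP, for instance on a {\rm CAT(0)} cube complex, then $G$ is FFTP-completable.
\item[{\rm(ii)}] If $G$ has a generating set with FFTP, then so does every subgroup of finite index.
\end{itemize}
\end{cor}

For CAT(0) cube complexes, Noskov \cite{Noskov} obtained a generating set with FFTP when the action is simply transitive on vertices. No transitivity is needed in (i).

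Hyperbolic groups and abelian groups have FFTP for every generating set, and no other examples were known in \cite{AC}. We show that relative hyperbolicity produces no new ones.

\begin{thm}\label{thm:sharp}
Let $G$ be finitely generated and hyperbolic relative to proper subgroups. Every finite symmetric generating set of $G$ has FFTP if and only if $G$ is hyperbolic.
\end{thm}

\subsection{Abelian parabolic subgroups}
A group hyperbolic relative to abelian subgroups has a generating set with all five properties \cite[Corollary 1.8]{AC}. We can say exactly which of them depend on the choice.

\begin{cor}\label{cor:abelian}
Let $G$ be finitely generated and hyperbolic relative to proper abelian subgroups. Then every generating set of $G$ has {\rm(P4)} and {\rm(P5)}. If $G$ is not hyperbolic, then each of {\rm(P1)}, {\rm(P2)} and {\rm(P3)} fails for some symmetric generating set.
\end{cor}

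\subsection{Application to growth series}
The \emph{complete growth series} of $(G,X)$ is $\sum_{g\in G}g\,z^{|g|_X}\in\N G[[z]]$. It is \emph{$\N G$-rational} if it can be built from $\N G[z]$ by sums, products, and the operation $f\mapsto\sum_{n\geq 0} f^n$ on series without constant term. In that case the growth series $\sum_g z^{|g|_X}$ is a rational function.

The growth series is rational for every generating set in hyperbolic groups \cite{Cannon}, in virtually abelian groups \cite{Benson} and in the integer Heisenberg group \cite{DuS}. In the first two cases so is the complete growth series \cite{GN,Liardet}. For geometrically finite hyperbolic groups \cite[Theorem 4.3]{NS}, and for groups hyperbolic relative to virtually abelian subgroups \cite[Corollary 1.9]{AC}, rationality was obtained for special generating sets by way of FFTP. By Theorem \ref{thm:sharp}, that route is not available for all generating sets. The conclusion nevertheless holds.

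\begin{thm}\label{thm:growth}
Let $G$ be finitely generated and hyperbolic relative to virtually abelian subgroups. For every finite generating set of $G$, the complete growth series is $\N G$-rational and the growth series is rational.
\end{thm}

The theorem applies to limit groups, to fundamental groups of finite volume real hyperbolic manifolds, and to free products of virtually abelian groups. It does not extend to nilpotent parabolic subgroups. Indeed, Stoll \cite{Stoll} found a generating set of the five-dimensional Heisenberg group with transcendental growth series, and this persists in the free product with $\Z$.

\subsection{Construction of generating sets}
The generating sets of \cite{AC} are obtained by adding large balls of the parabolic subgroups. In Section \ref{sec:const} we add instead elements $t^{-1}ht'$ with $h\in H_\om$, so that a prescribed graph appears on a union of cosets $H_\om t$. We borrow three ideas. Automatic structures on graphs with several orbits of vertices go back to the groupoids of \cite{ECHLPT}. Passing to powers of a graph comes from \cite[Proposition 3.2]{AC}. The counterexamples of Section \ref{sec:sharp} elaborate on Cannon's two-sheeted example \cite[Section 4]{NS}.

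Two questions are left open. We do not know whether (d) implies (a) for the remaining sets $I$, in particular for BCD. Nor do we know whether the graph in (d) can always be taken to be a Cayley graph of $H_\om$. For FFTP, Theorem \ref{thm:summary} applied to $H*\Z$ shows that the literal converse of \cite[Theorem 1.3]{AC} is equivalent to a positive answer to the second question.

\section{Preliminaries}\label{sec:prelim}

The words \emph{bounded}, \emph{near} and \emph{long} always refer to constants that may depend on the graphs and on parameters already fixed, but not on individual paths, cosets or group elements.

\subsection{Graphs, paths and fellow traveling}
Graphs are directed, and an undirected edge stands for two opposite edges. An \emph{$H$-graph} is a locally finite, strongly connected graph $\ga$ on which the group $H$ acts, freely on vertices and with finitely many orbits, together with an $H$-invariant total order on the edges leaving each vertex. These are the graphs meant in Theorem \ref{thm:summary}. We write $d(u,v)$ for the least length of a path from $u$ to $v$, and fix $\kappa$ with $d(v,u)\leq\kappa\, d(u,v)$ for all $u,v$. Two vertices are \emph{within $K$} of each other if both distances are at most $K$.

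A path $p$ runs from $p_-=p(0)$ to $p_+=p(\ell(p))$, and we put $p(t)=p_+$ for $t>\ell(p)$. Its \emph{defect} is $\ell(p)-d(p_-,p_+)$. The defect of a concatenation is at least the sum of the defects of the pieces. The \emph{$\SL$ path} from $u$ to $v$ is the lexicographically least geodesic. Its subpaths are again $\SL$.

Two paths are \emph{$k$-similar} if their initial vertices are within $k$, and so are their terminal vertices. They are \emph{$K$-close} if every vertex of either is within $K$ of a vertex of the other. Paths $p,q$ \emph{$K$-fellow travel} if $p(t)$ is within $K$ of $q(t)$ for all $t$. An $H$-invariant set of paths is \emph{regular} if its image in the finite graph $H\backslash\ga$ is a regular language over the set of edges.

\begin{rem}\label{rem:basic}
(a) Paths of bounded defect that are similar and close fellow travel, with a uniform constant. Indeed, if $p(t)$ is near $q(s)$, then $t$ and $s$ agree up to bounded errors with $d(p_-,p(t))$ and $d(q_-,q(s))$, so $|t-s|$ is bounded. Likewise $|\ell(p)-\ell(q)|$ is bounded.

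(b) There are finitely many orbits of pairs of vertices within $K$. So the usual word-difference automaton \cite{ECHLPT} shows that the paths $p$ that $K$-fellow travel with some $q$ with the same endpoints form a regular set, when $q$ is required to be shorter than $p$, or $\SL$-smaller than $p$, or to lie in a given regular set.
\end{rem}

A \emph{bicombing} is an $H$-invariant set $\cL$ of geodesics, joining every ordered pair of vertices, such that for every $k$ there is $K$ for which $k$-similar paths of $\cL$ are $K$-close.

For $g\in H$, a \emph{$g$-path} is a path $p$ with $p_+=gp_-$. Its \emph{axis} is the concatenation of the paths $g^np$, $n\in\Z$. It is a \emph{cyclic geodesic} if all subpaths of the axis of length $\ell(p)$ are geodesic. Put $\tau_\ga(g)=\min_v d(v,gv)$. A $g$-path of this length is a cyclic geodesic, which we call \emph{minimal}.

\begin{defn}\label{def:P}
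An $H$-graph $\ga$ has
\begin{itemize}
\item[(P1)] if there is $K$ such that every non-geodesic path $K$-fellow travels with a shorter path with the same endpoints;
\item[(P2)] if the $\SL$ paths form a regular bicombing;
\item[(P3)] if it has a regular bicombing;
\item[(P4)] if there is $K$ such that, for all $g\in H$ and all cyclic geodesic $g$-paths $p,q$, either both have length at most $K$, or $p$ passes within $K$ of $zq$ for some $z\in H$ commuting with $g$;
\item[(P5)] if there is $K$ such that, for every cyclic geodesic $g$-path $p$ with $\ell(p)\geq K$ and $\ell(p)>\tau_\ga(g)$, some vertex $w$ within $K$ of $p$ has $d(w,gw)<\ell(p)$.
\end{itemize}
\end{defn}

For Cayley graphs these are the properties of \cite{AC}. For (P4) and (P5), note that the cyclic shifts of the label of $p$ represent the elements $u^{-1}gu$ with $u$ on $p$. Comparing $p$ with a minimal $g$-path shows that (P4) implies (P5), and that under (P4) the difference $\ell(p)-\tau_\ga(g)$ is bounded over all cyclic geodesics. Deleting loops, and all but the least of any family of parallel edges, preserves the five properties.

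For symmetric Cayley graphs with FFTP, part (ii) of the next lemma is proved in \cite{AL}.

\begin{lem}\label{lem:basic}
Let $\ga$ be an $H$-graph.
\begin{itemize}
\item[{\rm(i)}] $\ga$ has {\rm(P1)} if and only if for every $c$ there is $K$ such that every path of defect at most $c$ is $K$-close to a geodesic with the same endpoints.
\item[{\rm(ii)}] If the $\SL$ paths form a bicombing, or if $\ga$ has {\rm(P1)}, then the $\SL$ paths form a regular set.
\end{itemize}
\end{lem}
\begin{proof}
(i) Given (P1), shorten the path at most $c$ times. Conversely, the shortest non-geodesic prefix of a non-geodesic path has defect at most $\kappa+1$. Replace it by a close geodesic and use Remark \ref{rem:basic}(a).

(ii) Let $p$ be a path that is not $\SL$, but whose proper subpaths are. Its defect is at most $\kappa+1$. By Remark \ref{rem:basic} it suffices to find a $\SL$-smaller path with the same endpoints that is uniformly close to $p$. Let $q$ be the $\SL$ path from $p_-$ to $p_+$. In the bicombing case $q$ will do, since $p$ without its last edge is $\SL$. Under (P1) we may assume that $p$ is geodesic. Then the first edge $e$ of $q$ is smaller than that of $p$. By (i) some geodesic from $e_+$ to $p_+$ is close to $p$, and we take $e$ followed by this geodesic.
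\end{proof}

\subsection{Relatively hyperbolic groups}
From now on $G$ is finitely generated and hyperbolic relative to $\{H_\om\}_{\om\in\Omega}$, in the sense of \cite{Osin}. Thus $\Omega$ is finite and each $H_\om$ is finitely generated. Finite subgroups can be removed from the family, and finite graphs have all five properties. We therefore assume that every $H_\om$ is infinite, and allow $\Omega=\emptyset$. The word \emph{coset} without qualification means a left coset of some $H_\om$.

Fix a finite symmetric generating set $S\not\ni1$ with word metric $\rho$, and let $\cH=\bigsqcup_\om(H_\om-\{1\})$. We write $[x,y]$ for the vertex set of a geodesic from $x$ to $y$ in $\ga(G,S\sqcup\cH)$. Each edge of such a \emph{relative geodesic} has $\rho$-length $1$ or lies in a coset, and no two edges lie in the same coset.

If $\ga$ is a $G$-graph, we fix an equivariant map from its vertices to $G$, the identity in the case of a Cayley graph. Through this map we apply $\rho$, $[\cdot,\cdot]$ and the projections below to vertices of $\ga$. The map is a quasi-isometry, so nearness may be measured with either $d$ or $\rho$, and paths of bounded defect are uniform quasi-geodesics. We write $\cN_r(P)$ for the closed $r$-neighborhood of $P$ with respect to $\rho$. We use four standard facts, in which distances refer to $\rho$.

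\begin{itemize}
\item[(R1)] For every $r$, the sets $\cN_r(P)\cap\cN_r(Q)$, for distinct cosets $P,Q$, have bounded diameter \cite[Theorems 4.1 and 8.5]{DS}.
\item[(R2)] For all $\lambda,r$ there is $r'$ such that a $(\lambda,\lambda)$-quasi-geodesic of $(G,\rho)$ with endpoints in $\cN_r(P)$ lies in $\cN_{r'}(P)$ \cite[Lemma 4.15]{DS}.
\item[(R3)] There is $\nu$ such that every point of $[x,y]$ is within $\nu$ of $[x,z]\cup[z,y]$, for all $x,y,z$ \cite[Theorem 3.26]{Osin}.
\item[(R4)] For every $\lambda$ there is $A$ such that every point of $[x,y]$ is within $A$ of every $(\lambda,\lambda)$-quasi-geodesic of $(G,\rho)$ from $x$ to $y$ \cite[Lemma 8.8]{Hruska}.
\end{itemize}

By (R1), $H_\om\cap H_\mu$ is finite for $\om\neq\mu$, and a proper $H_\om$ has infinite index. The following properties of projections are also well known; compare \cite{Sisto}.

\begin{lem}\label{lem:proj}
There are a constant $C\geq1$ and retractions $\pi_P\colon G\to P$ onto the cosets, with $\pi_{gP}(gx)=g\pi_P(x)$, such that for distinct cosets $P,Q$ and all $x,y\in G$:
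\begin{itemize}
\item[{\rm(i)}] if $[x,y]$ misses $P$, then $\rho(\pi_Px,\pi_Py)\leq C$;
\item[{\rm(ii)}] $\rho(\pi_Px,\pi_Py)\leq C\rho(x,y)$, and $\pi_P(Q)$ has diameter at most $C$;
\item[{\rm(iii)}] $\pi_Px$ is within $C$ of $\pi_P(Q)$, or $\pi_Qx$ is within $C$ of $\pi_Q(P)$.
\end{itemize}
\end{lem}
\begin{proof}
Choose equivariantly a point $\pi_Px\in P$ nearest to $x$ in $\ga(G,S\sqcup\cH)$. Let $P=gH_\om$, and suppose that a relative geodesic from $x$ to $y$ has no edge in $P$ labelled by $H_\om$. Then the $H_\om$-edge from $\pi_Px$ to $\pi_Py$ is an isolated component of a geodesic quadrilateral with corners $x,y,\pi_Py,\pi_Px$. Such components have bounded $\rho$-length by \cite[Proposition 3.2]{OsinPF}. This gives (i), and applied to single edges it gives (ii). For (iii), suppose that $x$ is no further from $P$ than from $Q$ in $\ga(G,S\sqcup\cH)$. Then a relative geodesic from $x$ to $\pi_Px$ has no edge in $Q$, so $\pi_Qx$ is within $C$ of $\pi_Q(\pi_Px)$.
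\end{proof}

\section{Cores and peripheral graphs}\label{sec:cores}

In Sections \ref{sec:cores}--\ref{sec:conj} we fix a $G$-graph $\ga$.

\begin{defn}
A \emph{core} for $H=H_\om$ is a non-empty $H$-invariant set $N$ of vertices, with finitely many $H$-orbits, such that for every $r$ the geodesics contained in $\cN_r(H)-N$ have bounded length. For $P=gH$ we put $N_P=gN$.
\end{defn}

An $H$-invariant set with finitely many orbits that contains a core is a core.

\begin{lem}\label{lem:core}
{\rm(i)} $\cN_A(H)$ is a core for some $A$.

{\rm(ii)} Let $N$ be a core. For all $c,r$ there is $M$ such that, if $p$ has defect at most $c$ and endpoints in $\cN_r(P)$, then every subpath of $p$ of length $M$ meets $N_P$.
\end{lem}
\begin{proof}
(i) Let $A$ be the constant of (R4) for geodesics of $\ga$. If a geodesic $p$ lies in $\cN_r(H)-\cN_A(H)$, then $[p_-,p_+]$ misses $H$. Lemma \ref{lem:proj} gives $\rho(p_-,p_+)\leq C+2(C+1)r$.

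(ii) By (R2), $p$ lies in some $\cN_{r'}(P)$. Among any $c+1$ consecutive subpaths of $p$, one is geodesic.
\end{proof}

\begin{const}\label{const:Delta}
Let $N$ be a core for $H$. An \emph{excursion} is a geodesic of positive length whose endpoints lie in $N$ and whose other vertices do not. Excursions have bounded length by Lemma \ref{lem:core}. The \emph{peripheral graph} $\Delta$ is obtained from the set $N$ by attaching, for each excursion $e$, a new directed arc of length $\ell(e)$ from $e_-$ to $e_+$. The arcs leaving a vertex of $N$ are ordered by the lexicographic order of the excursions. Then $\Delta$ is an $H$-graph, with a natural equivariant graph map $\iota\colon\Delta\to\ga$.
\end{const}

We will use the following three observations repeatedly.
\begin{itemize}
\item[(D1)] For $u,v\in N$, the map $\iota$ is a bijection between the geodesics from $u$ to $v$ in $\Delta$ and in $\ga$, since a geodesic of $\ga$ splits uniquely into excursions. It preserves the lexicographic order, since no excursion is a proper prefix of another.
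\item[(D2)] Two vertices of $\Delta$ are near each other if and only if their images are. This follows from (D1), as every vertex of $\Delta$ is near $N$.
\item[(D3)] A path of $\Delta$ that does not lie in a single arc consists of a \emph{middle part}, joining two vertices of $N$, and two bounded end segments that are determined by its endpoints.
\end{itemize}

Fix a core $N_\om$ for every $\om$, with peripheral graph $\Delta_\om$. The next two lemmas reduce the comparison of paths in $\ga$ to comparisons in the graphs $\Delta_\om$. Call a sequence $g_0,\dots,g_n$ in $G$, with $n\geq 1$, \emph{$D$-taut} if $g_j$ is within $D$ of some $[g_0,g_k]$ whenever $j\leq k$. The vertices of a relative geodesic form a $0$-taut sequence.

\begin{lem}\label{lem:order}
For all $c,D$ there is $A$ with the following property. Let $g_0,\dots,g_n$ be $D$-taut, and let $p$ be a path of defect at most $c$ with $p_-$ within $D$ of $g_0$ and $p_+$ within $D$ of $g_n$. Then there are $0=t_0\leq\dots\leq t_n=\ell(p)$ with $\rho(p(t_j),g_j)\leq A$ for all $j$.
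\end{lem}
\begin{proof}
By (R4) there are $s_j$ with $p(s_j)$ near $g_j$, where $s_0=0$ and $s_n=\ell(p)$. Put $t_j=\min_{k\geq j}s_k$, say $t_j=s_k$. The path $p|_{[0,s_k]}$ runs from near $g_0$ to near $g_k$. By (R4) again, $p(s)$ is near $g_j$ for some $s\leq t_j\leq s_j$. Since $p(s)$ is near $p(s_j)$, the difference $s_j-s$ is bounded. Hence $p(t_j)$ is near $g_j$.
\end{proof}

\begin{lem}[Decomposition Lemma]\label{lem:dec}
For all $c,k$ there is $K$ with the following property. Any two $k$-similar paths of defect at most $c$ can be written as $p=p_1\cdots p_n$ and $q=q_1\cdots q_n$, where for each $i$ the paths $p_i,q_i$ are $K$-similar and either both have length at most $K$, or all four of their endpoints lie in $N_P$ for one coset $P$.
\end{lem}
\begin{proof}
We may assume that $p$ is long. Cut $p$ and $q$ by Lemma \ref{lem:order}, applied to the vertices $g_j$ of $[p_-,p_+]$. If $\rho(g_{j-1},g_j)$ is bounded, so are the two $j$-th pieces. Otherwise $g_{j-1},g_j$ lie in a coset $P$, and both pieces are long and have endpoints in $\cN_A(P)$. Cut each of them again at its first and last visits to $N_P$. By Lemma \ref{lem:core}(ii) the parts cut off are bounded.
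\end{proof}

\section{FFTP and biautomaticity}\label{sec:fftp}

\begin{thm}\label{thm:123}
For any choice of cores and any $i\in\{1,2,3\}$, the graph $\ga$ has {\rm(P$i$)} if and only if every $\Delta_\om$ has {\rm(P$i$)}.
\end{thm}

\begin{proof}[Proof of necessity]
Let $\Delta=\Delta_\om$. If $\ga$ has (P1), take a long path of bounded defect in $\Delta$. The image of its middle part has bounded defect, so it is close to a geodesic with the same endpoints. Lifting this geodesic and restoring the end segments gives (P1) for $\Delta$, by (D1)--(D3) and Lemma \ref{lem:basic}(i).

Let $\cL$ be a bicombing of $\ga$. By (D1)--(D3), the geodesics of $\Delta$ that lie in a single arc, or whose middle part maps into $\cL$, form a bicombing. Apart from finitely many orbits of paths, a path whose middle part maps into $\cL$ is automatically geodesic. Preimages of regular languages under $H_\om\backslash\Delta\to G\backslash\ga$ are regular, so this bicombing is regular if $\cL$ is. If $\cL$ is the set of $\SL$ paths, it consists of the $\SL$ paths of $\Delta$.
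\end{proof}

\begin{proof}[Proof of sufficiency for {\rm(P1)} and {\rm(P2)}]
Suppose that every $\Delta_\om$ has (P1). Let $p$ have bounded defect, let $q$ be a geodesic with the same endpoints, and apply Lemma \ref{lem:dec}. It suffices to replace each $q_i$ by a geodesic with the same endpoints that is close to $p_i$. Nothing is needed for short pieces. For the others, translate so that the four endpoints lie in $N_\om$, and extend $p_i$ by bounded paths so that it has the endpoints of $q_i$. By Lemma \ref{lem:core}(ii) the extended path visits $N_\om$ with bounded gaps. Replace the stretches between consecutive visits by geodesics. The result is close to $p_i$, and it is the image of a path of bounded defect in $\Delta_\om$. Now (P1) for $\Delta_\om$ supplies the required geodesic.

Suppose that every $\Delta_\om$ has (P2), and apply Lemma \ref{lem:dec} to two similar $\SL$ paths of $\ga$. By (D1) and (D2), each pair of long pieces is a translate of the image of a pair of similar $\SL$ paths of some $\Delta_\om$, so the pieces are close. Thus the $\SL$ paths of $\ga$ form a bicombing. It is regular by Lemma \ref{lem:basic}(ii).
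\end{proof}

\begin{proof}[Proof of sufficiency for {\rm(P3)}]
Let $\cL_\om$ be a regular bicombing of $\Delta_\om$. For $P=gH_\om$, a \emph{$P$-model} is a path $g\iota(q)$, where $q\in\cL_\om$ has its endpoints in $N_\om$. Models are geodesics, and similar $P$-models are close. More generally:
\begin{equation}\label{eq:model}
\text{a subpath of a $P$-model is close to any $P$-model similar to it.}
\end{equation}
Indeed, in an automaton for $\cL_\om$ we can replace the parts before and after the subpath by bounded ones. So the subpath comes from a path of $\cL_\om$ that is only boundedly longer.

Choose $r$ so that all paths of defect at most $\kappa+1$ with endpoints in $N_P$ lie in $\cN_r(P)$. Call a path \emph{$K$-bad} if, for some coset $P$, it lies in $\cN_r(P)$, has its endpoints in $N_P$, and $K$-fellow travels with no $P$-model with the same endpoints. The graphs $H_\om\backslash\cN_r(H_\om)$ are finite, so the $K$-bad paths form a regular set, as in Remark \ref{rem:basic}(b). Hence the set $\Lambda$ of paths with no $K$-bad subpath is regular.

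\textbf{Claim 1.} If $K$ is large, any two vertices $u,v$ are joined by a geodesic in $\Lambda$.

We may assume that $u$ and $v$ are far apart. Take a geodesic $q$ from $u$ to $v$, and cut it at times $t_j$ by Lemma \ref{lem:order}, applied to the vertices $g_j$ of $[u,v]$. Each long piece corresponds to an edge in a coset $P_j$, and these cosets are distinct. In each long piece, replace the part between the first and last visits to $N_{P_j}$ by a $P_j$-model. This gives a geodesic $q'$ with $q'(t_j)=q(t_j)$ for all $j$.

Let $s$ be a subpath of $q'$ with endpoints in $N_P$, so that $s$ lies in $\cN_r(P)$. If $q'(t_j)$ lies on $s$, then $g_j\in\cN_{r+A}(P)$. As $[u,v]$ is a relative geodesic, two such indices $j$ differ by at most $2(r+A)+1$. So $s$ meets boundedly many pieces. By (R1) and (R2), its overlap with a piece is bounded unless $P_j=P$. Therefore $s$ is either bounded, or a subpath of a $P$-model extended by bounded paths. By \eqref{eq:model} and Remark \ref{rem:basic}(a), $s$ fellow travels with a $P$-model with the same endpoints, with a constant independent of $u,v,s$. Any larger $K$ proves the claim.

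\textbf{Claim 2.} Similar paths of $\Lambda$ of defect at most $\kappa+1$ are close.

Apply Lemma \ref{lem:dec}. A piece with endpoints in $N_P$ lies in $\cN_r(P)$ and is not bad, so it is close to a $P$-model with the same endpoints. Similar $P$-models are close, and the claim follows.

By the two claims, the set $\cL$ of geodesics in $\Lambda$ is a bicombing. If $p\in\Lambda$ is not geodesic, its shortest non-geodesic prefix lies in $\Lambda$ and has defect at most $\kappa+1$. By the claims, this prefix $K'$-fellow travels with a geodesic with the same endpoints, for a uniform $K'$. Thus $\cL$ consists of the paths of $\Lambda$ no prefix of which $K'$-fellow travels with a shorter path with the same endpoints. This set is regular by Remark \ref{rem:basic}(b).
\end{proof}

\section{Conjugacy diagrams}\label{sec:conj}

Call a cyclic geodesic $g$-path \emph{$K$-attracting} if, for every vertex $v$, every geodesic from $v$ to $gv$ passes within $K$ of its axis. The next lemma takes the place of the analysis of diagrams in \cite[Section 9]{AC}; see also \cite{AS}.

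\begin{lem}\label{lem:axis}
There is $K$ such that every cyclic geodesic $g$-path $p$ with $\ell(p)\geq K$ is $K$-attracting, or has its axis in $\cN_K(P)$ for a coset $P$ with $gP=P$.
\end{lem}
\begin{proof}
Distances in this proof refer to $\rho$. Let $A$ be a constant of (R4) for the geodesics of $\ga$ and of $(G,\rho)$, in either direction. Put $b=2A+3\nu$, and fix $D$ large compared with $b$.

Suppose first that, for every vertex $x$ of the axis, all points of $[x,gx]$ are within $D$ of $x$ or of $gx$. If $p$ is long, some edge of $[x,gx]$ runs in a coset $P_x$ from near $x$ to near $gx$. By (R2), the axis from $x$ to $gx$ lies in $\cN_r(P_x)$ for a uniform $r$. By (R1), for long $p$ this property determines $P_x$, and $P_x=P_{x'}$ for consecutive vertices $x,x'$. So $P=P_x$ does not depend on $x$, and $gP=P_{gx}=P$.

Otherwise there are $x$ on the axis and $y\in[x,gx]$ further than $D$ from both $x$ and $gx$. Choose $m$ on the axis between $x$ and $gx$, within $A$ of $y$. The axis is geodesic from $g^{-1}m$ to $m$ and from $m$ to $gm$, and these two subpaths pass through $x$ and $gx$ respectively. Since $D$ is large, we get:
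\begin{itemize}
\item[(1)] $m$ is further than $2b$ from the subpaths of the axis from $g^{-1}m$ to $x$ and from $gx$ to $gm$.
\end{itemize}
Given a vertex $v$, translate $x,y,m$ by a power of $g$ so that $\rho(v,m)\leq\rho(v,g^nm)$ for all $n$. Then:
\begin{itemize}
\item[(2)] neither $gm$ nor $g^{-1}m$ is within $b$ of a $\rho$-geodesic from $v$ to $m$.
\end{itemize}
Otherwise $\rho(v,g^{\pm1}m)+\rho(g^{\pm1}m,m)\leq\rho(v,m)+2b$, which contradicts (1).

By (R3), $y$ is within $\nu$ of $[v,gx]$ or of $[v,x]$. In the first case, use the quadrilateral with corners $v,gv,gm,gx$. It shows that $m$ is within $A+3\nu$ of $[v,gv]$, $[gv,gm]$ or $[gx,gm]$. By (R4), the second option contradicts (2) and the third contradicts (1). So $m$ is within $b$ of every geodesic from $v$ to $gv$. In the second case, the quadrilateral with corners $v,g^{-1}v,g^{-1}m,x$ shows in the same way that $m$ is within $b$ of every geodesic from $g^{-1}v$ to $v$. Then $gm$ is within $b$ of every geodesic from $v$ to $gv$.
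\end{proof}

\begin{lem}\label{lem:tri}
There is $K_1$ such that, for $g\in H_\om$, every cyclic geodesic $g$-path $q$ of $\ga$ satisfies at least one of the following:
\begin{itemize}
\item[{\rm(i)}] $q$ is $K_1$-attracting;
\item[{\rm(ii)}] $q$ is the image of a cyclic geodesic $g$-path of $\Delta_\om$;
\item[{\rm(iii)}] $\tau_{\Delta_\om}(g)\leq K_1$.
\end{itemize}
Moreover, {\rm(ii)} holds if $q$ is long and its axis lies in $\cN_K(H_\om)$, and {\rm(iii)} holds if $g$ stabilizes a coset other than $H_\om$.
\end{lem}
\begin{proof}
Suppose that $q$ is long and its axis lies in $\cN_K(H_\om)$. Then $q$ meets $N_\om$, so the axis splits into excursions and lifts equivariantly to $\Delta_\om$. A path with geodesic image is geodesic, which gives (ii). If $q$ is short, or if $g$ stabilizes a coset $Q\neq H_\om$, apply $\pi_{H_\om}$ to $q_-$ or to a point of $Q$. By Lemma \ref{lem:proj}(ii), $g$ moves the resulting point of $H_\om$ a bounded distance, which gives (iii). By Lemma \ref{lem:axis}, (i) holds in all other cases.
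\end{proof}

\begin{thm}\label{thm:45}
Let $i\in\{4,5\}$. If every $\Delta_\om$ has {\rm(P$i$)}, then so does $\ga$. There is $r_0$, depending only on $\ga$, such that the converse holds whenever $N_\om\supseteq\cN_{r_0}(H_\om)$ for all $\om$.
\end{thm}
\begin{proof}
Suppose that every $\Delta_\om$ has (P$i$), and let $p$ be a long cyclic geodesic $g$-path of $\ga$. For (P4), let $q$ be any cyclic geodesic $g$-path. For (P5), assume $\ell(p)>\tau_\ga(g)$ and let $q$ be a minimal $g$-path.

If $p$ or $q$ is attracting, then $p$ passes near $g^nq$ for some $n$. This is the conclusion of (P4). It also gives that of (P5), since the vertices $w$ of $g^nq$ have $d(w,gw)=\ell(q)$. Otherwise, by Lemmas \ref{lem:axis} and \ref{lem:tri}, we may translate so that $g\in H_\om$, the path $p$ lifts to a cyclic geodesic of $\Delta=\Delta_\om$, and either $q$ lifts as well or $\tau_\Delta(g)\leq K_1$. If $\Delta$ has (P4), the second option would bound $\ell(p)$, so both paths lift and we apply (P4) in $\Delta$. For (P5), both options give $\tau_\Delta(g)<\ell(p)$, and we apply (P5) in $\Delta$. In each case $\iota$ carries the conclusion to $\ga$.

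For the converse, choose $r_0$ so that all geodesics with endpoints in the core $\cN_A(H_\om)$ of Lemma \ref{lem:core} lie in $\cN_{r_0}(H_\om)$. Let $p$ be a long cyclic geodesic $g$-path of $\Delta=\Delta_\om$. Its axis contains a vertex $u\in N_\om$. By (D1) the subpath from $u$ to $gu$ is a long geodesic of $\ga$, so it has a vertex $w\in\cN_A(H_\om)$. The subpath from $w$ to $gw$ is again a geodesic of $\ga$, so it lies in $N_\om$. Hence the whole axis lies in $N_\om$, and $p$ is a cyclic geodesic of $\ga$.

Suppose that $\ga$ has (P4), and let $q$ be another cyclic geodesic $g$-path of $\Delta$. Since $\ell(p)-\tau_\ga(g)$ is bounded and $\tau_\ga(g)\leq\tau_\Delta(g)\leq\ell(q)$, the number $\tau_\Delta(g)$ is large and $q$ is long. So $q$ too is a cyclic geodesic of $\ga$, and $p$ passes near $zq$ for some $z\in G$ commuting with $g$. Now $g$ stabilizes $zH_\om$, so $z\in H_\om$ by Lemma \ref{lem:tri}. By (D2), $\Delta$ has (P4).

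Suppose that $\ga$ has (P5) and $\ell(p)>\tau_\Delta(g)\geq\tau_\ga(g)$. There is $w$ near $p$ with $d(w,gw)<\ell(p)$. A geodesic from $w$ to $gw$ is long, because $w$ is near $p$. By Lemma \ref{lem:core}(ii) it has a vertex $w'\in N_\om$ near $w$. Then $d_\Delta(w',gw')=d(w',gw')\leq d(w,gw)<\ell(p)$.
\end{proof}

Theorem \ref{thm:criterion} follows from Theorems \ref{thm:123} and \ref{thm:45}.

\section{Constructing graphs and generating sets}\label{sec:const}

We now prescribe the peripheral graphs. In this section the given $H_\om$-graphs have no loops or parallel edges.

\begin{lem}\label{lem:test}
Let $\ga$ be a $G$-graph, and let $\ga_\om$ be an $H_\om$-invariant subgraph that is an $H_\om$-graph, with vertex set $N$. Let $\theta$ be an $H_\om$-equivariant retraction of the vertex set of $\ga$ onto $N$. Suppose that, for some $M\geq1$:
\begin{itemize}
\item[{\rm(i)}] every excursion of length at most $M$ is an edge of $\ga_\om$;
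\item[{\rm(ii)}] every geodesic $p$ with $\ell(p)>M$ and no edge in $\ga_\om$ satisfies $d_{\ga_\om}(\theta p_-,\theta p_+)\leq\frac23\ell(p)$.
\end{itemize}
Then $N$ is a core with peripheral graph $\ga_\om$.
\end{lem}
\begin{proof}
By (ii) no excursion is longer than $M$. On $\cN_r(H_\om)$ the map $\theta$ moves vertices a bounded distance. So a geodesic $p$ in $\cN_r(H_\om)-N$ with $\ell(p)>M$ has length at most $\frac23\ell(p)$ plus a constant.
\end{proof}

\begin{prop}\label{prop:exact}
Given $H_\om$-graphs $\ga_\om$, there is a $G$-graph with cores whose peripheral graphs are the $\ga_\om$. If the $H_\om$ are proper and $G$ has no non-trivial finite normal subgroup, it can be taken to be a Cayley graph.
\end{prop}
\begin{proof}
Write the vertex set of $\ga_\om$ as $H_\om\times V_\om$, and pick $o_\om\in V_\om$. Take the disjoint union of the set $G$ and of one copy $g\ga_\om$ of $\ga_\om$ for each coset $gH_\om$. Add arcs of length $M\geq 2$ from each $g\in G$ to $gs$ for $s\in S$, and in both directions between $g$ and $(g,o_\om)$. This is a $G$-graph $\ga$, which we order compatibly with the $\ga_\om$. Write its vertex set as $G\times V$, giving the interior vertices of an arc the first coordinate of its initial vertex.

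Fix $\om$ and put $\pi=\pi_{H_\om}$. A path of length at most $M$ visits at most one copy of a graph $\ga_\mu$, and completes at most one arc from some $g$ to $gs$. By Lemma \ref{lem:proj}(ii):
\begin{equation}\label{eq:slow}
\text{if $\ell(p)\leq M$ and $p$ has no edge in $\ga_\om$, then }\rho(\pi p_-,\pi p_+)\leq2C.
\end{equation}
Since $\pi$ is a Lipschitz retraction, there is $\lambda$, independent of $M$, such that $d_{\ga_\om}((h,v),(h',v'))\leq\lambda(\rho(h,h')+1)$. Put $\theta(x)=(\pi x,o_\om)$ for $x$ outside $\ga_\om$. Cutting a path into pieces of length at most $M$ shows that Lemma \ref{lem:test}(ii) holds once $M$ is large in terms of $C$ and $\lambda$. Condition (i) is clear. This proves the first assertion.

For the second we may assume $\Omega\neq\emptyset$, so that $G$ is not virtually cyclic. By \cite[Proposition 3.4]{AMO}, \cite[Lemma 4.4]{OsinSC} and \cite[Corollary 1.7]{OsinE}, there are infinite cyclic subgroups $\gen a,\gen b$ such that $G$ is hyperbolic relative to $\{H_\om\}\cup\{\gen a,\gen b\}$. We use the projections and the constant $C$ of this larger family, and choose $M$ large in terms of $C$ and $\lambda$. Let $B$ be the finite set of $g\in G$ such that $\ga$ has a path of length at most $M$ from some $(1,v)$ to some $(g,v')$. Put $\beta=C\max_{g\in B}\rho(1,g)$.

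Call $w=c_0f_1c_1\cdots f_nc_n$, with $n\geq1$, a \emph{chain} if $c_i\in B$, each $f_i$ is a power of $a$ or $b$ that is long compared with $\beta$ and $C$, and consecutive $f_i$ are read in distinct cosets. Read $w$ from $x\in G$. Let $f_i$ run from $y_i$ to $z_i$ in the coset $F_i$ of $\gen a$ or $\gen b$, and put $z_0=x$, $y_{n+1}=xw$.

\textbf{Claim.} A chain lies neither in $B$ nor in any $H_\om$, and
\[\rho(\pi x,\pi(xw))\leq4C+\max_i\rho(\pi z_i,\pi y_{i+1}).\]

We show by induction that $\pi_{F_i}x$ is within $\beta+2C$ of $y_i$. This is clear for $i=1$. If it holds for $i-1$, then $\pi_{F_{i-1}}x$ is far from $\pi_{F_{i-1}}(F_i)$, which lies within $\beta+C$ of $z_{i-1}$. By Lemma \ref{lem:proj}(iii), $\pi_{F_i}x$ is within $C$ of $\pi_{F_i}(F_{i-1})$, which lies within $\beta+C$ of $y_i$. Symmetrically, $\pi_{F_i}(xw)$ is within $\beta+2C$ of $z_i$. So $\pi_{F_i}x$ and $\pi_{F_i}(xw)$ are far apart. By Lemma \ref{lem:proj}(ii) this gives the first statement, and shows that one of these two points is far from $\pi_{F_i}(H_\om)$. Hence, for each $i$, one of $\pi x$ and $\pi(xw)$ is within $2C$ of both $\pi y_i$ and $\pi z_i$. Take the largest $i\geq0$ with $\pi z_i$ within $2C$ of $\pi x$. Then $\pi y_{i+1}$ is within $2C$ of $\pi(xw)$, and the claim follows.

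Choose integers $n_v$, $v\in V$, which are very large and very far apart, and put $t_v=a^{n_v}b^{n_v}$. Let $X$ be the set of elements $t_v^{-1}gt_{v'}$, where $(1,v)\to(g,v')$ is an edge of $\ga$. The map $(g,v)\mapsto gt_v$ sends $\ga$ onto $\ga(G,X)$, so $X$ generates $G$. It is injective on $\ga_\om$, because $t_vt_{v'}^{-1}$ is a chain for $v\neq v'$. Also $\pi(ht_v)$ is within $2C$ of $h$ for $h\in H_\om$.

Let $p$ be a geodesic of $\ga(G,X)$ with $1\leq\ell(p)\leq M$. Lift its edges to $\ga$, and group them into maximal runs that form paths of $\ga$. The label of $p$ becomes
\[w=\prod_{j=1}^m t_{v_j}^{-1}g_jt_{v'_j},\qquad g_j\in B,\quad v'_j\neq v_{j+1},\]
where $g_j\neq1$ if $v_j=v'_j$. The powers of $b$ from adjacent factors combine to long powers. The element $a^{-n_{v_j}}g_ja^{n_{v'_j}}$ in the middle of a factor has one of three forms:
\begin{itemize}
\item if $g_j\notin\gen a$, it is two long powers of $a$ separated by $g_j$;
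\item if $g_j\in\gen a$ and $v_j\neq v'_j$, it is a long power of $a$;
\item otherwise it is $g_j\in\gen a-\{1\}$, which is not in $\gen b$.
\end{itemize}
So $w$ is a chain. Each $c_i$ lies in $\gen a$, or joins the first coordinates of the two ends of a run. If $p$ has no edge in the image of $\ga_\om$, then \eqref{eq:slow} and the Claim give $\rho(\pi p_-,\pi p_+)\leq6C$. As before, this yields Lemma \ref{lem:test}(ii), with $\theta(x)=\pi(x)t_{o_\om}$ outside the image of $\ga_\om$.

The same computation shows that $t_vwt_{v'}^{-1}$ is a chain unless $m=1$, $v=v_1$ and $v'=v'_1$. If $p$ joins the images of two vertices $(h,v),(h',v')$ of $\ga_\om$, this element is $h^{-1}h'\in H_\om$. So $p$ is the image of a single path of $\ga$ between those vertices. That path has length at most $M$, so it lies in $\ga_\om$. This gives Lemma \ref{lem:test}(i). Finally, since chains do not lie in $B$, distinct orbits of edges of $\ga$ give distinct elements of $X$. We can therefore order $X$ compatibly with $\ga$.
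\end{proof}

If the generating set must contain a given set $Y$, we cannot slow down the rest of the Cayley graph. We speed up the $\ga_\om$ instead.

\begin{lem}\label{lem:enlarge}
Let $Y$ be a generating set of $G$, and let $T_\om\ni1$ be finite sets of representatives of distinct right cosets of $H_\om$. There is $C_1$ with the following property. Let $\ga_\om$ be $H_\om$-graphs with vertex sets $N_\om=H_\om T_\om$, in which $u\to v$ is an edge whenever $u\neq v$ and $\rho(\pi_{H_\om}u,\pi_{H_\om}v)\leq2C_1$. Let $X$ consist of $Y$ and the labels $u^{-1}v$ of all edges $u\to v$ of the $\ga_\om$. Then $N_\om$ is a core of $\ga(G,X)$ with peripheral graph $\ga_\om$, up to the order.
\end{lem}
\begin{proof}
Put $\pi=\pi_{H_\om}$. An edge of $\ga(G,X)$ that is not in $\ga_\om$ has its label in $Y$, or lies in some $gN_\mu$ with $gH_\mu\neq H_\om$. By Lemma \ref{lem:proj}(ii), the projections of its ends are at distance at most some $C_1$, which depends only on $Y$ and the $T_\mu$. In particular, every edge between distinct points of $N_\om$ lies in $\ga_\om$. Put $\theta=\pi$ outside $N_\om$. If $p$ has no edge in $\ga_\om$, applying $\theta$ to every second vertex gives $d_{\ga_\om}(\theta p_-,\theta p_+)\leq\lceil\ell(p)/2\rceil$. So Lemma \ref{lem:test} applies with $M=1$.
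\end{proof}

The \emph{power} $\ga^{(R)}$ of an $H$-graph $\ga$ has the same vertices, and an edge $u\to v$ of \emph{size} $d(u,v)$ whenever $0<d(u,v)\leq R$. Its distance function is $\lceil d/R\rceil$. An order on $\ga^{(R)}$ is \emph{adapted} if there is $m\leq R/2$ such that, at each vertex, the edges of size at most $m$ come first, and the others are ordered like the corresponding $\SL$ paths of $\ga$ (by length, then lexicographically).

\begin{lem}\label{lem:power}
Give $\ga^{(R)}$ an adapted order. If $\ga$ has {\rm(P$i$)} for some $i\leq3$, then so does $\ga^{(R)}$. If $\ga$ has {\rm(P1)} and {\rm(P5)}, then so does $\ga^{(R)}$.
\end{lem}
\begin{proof}
A path of $\ga$ can be cut into blocks of length $R$, the last possibly shorter. This takes geodesics to geodesics of $\ga^{(R)}$ and regular sets to regular sets, which proves the case of (P3). A path of defect at most $c$ in $\ga^{(R)}$ expands to a path of defect at most $R(c+1)$ in $\ga$. Cutting a close geodesic into blocks proves the case of (P1).

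For (P2), write $d(u,v)=R(n-1)+s$ with $1\leq s\leq R$. The $\SL$ path of $\ga^{(R)}$ from $u$ to $v$ begins with the least edge $u\to w$ such that $d(w,v)\leq R(n-1)$. Such edges have size at least $s$, and size $s$ occurs. If $s>m$, then $w$ is the $s$-th vertex of the $\SL$ path of $\ga$, and the remaining distance is divisible by $R$. By induction, the whole path follows the $\SL$ path of $\ga$. If $s\leq m$, the first edge has size at most $m$. Then either $w=v$, or the new value of $s$ exceeds $R-m\geq m$. So after at most one edge the path follows a $\SL$ path of $\ga$. Thus the $\SL$ paths of $\ga^{(R)}$ form a bicombing, which is regular by Lemma \ref{lem:basic}(ii).

Assume (P1) and (P5). We claim that for every long $g$-path $p$ of $\ga$ with $\ell(p)>\tau_\ga(g)$ there is a shorter $g$-path lying near the axis of $p$. If $p$ is not a cyclic geodesic, apply (P1) to a non-geodesic subpath of the axis of length $\ell(p)$. Otherwise (P5) gives $w$ near a vertex $u$ of $p$ with $d(w,gw)<\ell(p)$. The path from $w$ to $u$, along the axis to $gu$, and on to $gw$ has bounded defect, and a geodesic close to it proves the claim. Now let $q$ be a long cyclic geodesic $g$-path of $\ga^{(R)}$ of length $n>\lceil\tau_\ga(g)/R\rceil$. It expands to a $g$-path of $\ga$ of length at most $Rn$. At most $R$ applications of the claim, followed by a translation by a power of $g$, give a vertex $w$ near $q$ with $d(w,gw)\leq R(n-1)$. This is (P5) for $\ga^{(R)}$.
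\end{proof}

\begin{prop}\label{prop:complete}
Suppose that the $H_\om$ are proper. Let $Y$ be a generating set of $G$ and let $\ga_\om$ be $H_\om$-graphs. For all large $R$ there is a generating set $X\supseteq Y$, with an order extending that of $Y$, such that $\ga(G,X)$ has cores whose peripheral graphs are the $\ga_\om^{(R)}$ with adapted orders. If $Y$ is symmetric and the $\ga_\om$ are undirected, then $X$ is symmetric.
\end{prop}
\begin{proof}
As $H_\om$ has infinite index, we can identify the vertex set of $\ga_\om$ equivariantly with a set $N_\om=H_\om T_\om$ as in Lemma \ref{lem:enlarge}. There are finitely many orbits of pairs $u,v\in N_\om$ with $\rho(\pi_{H_\om}u,\pi_{H_\om}v)\leq2C_1$. So that lemma applies to the $\ga_\om^{(R)}$ for large $R$.

It remains to order $X$. Suppose that edges of $\ga_\om^{(R)}$ and $\ga_\mu^{(R)}$ have the same label. Then both ends of the second lie in $gN_\om\cap N_\mu$, where $g$ carries the first edge to the second. Either $gH_\om=H_\mu$, and the edges lie in one orbit of one graph, or their label has bounded length by (R1). Hence there is $m$, independent of $R$, such that the label of an edge of size greater than $m$ is not in $Y$ and is shared with no other orbit of edges. Take $R\geq2m$. List $Y$ first, then the remaining labels of edges of size at most $m$, and then the other labels, in the order required at each orbit of vertices.
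\end{proof}

\section{Generating sets without FFTP}\label{sec:sharp}

The following graph forces certain geodesics to spell words of prescribed languages.

\begin{const}\label{const:sheets}
Let $Z$ be a finite symmetric generating set of a group $H$, and let $\cL_1,\dots,\cL_k$ be non-empty regular languages of geodesic words. Choose an automaton for $\cL_j$, with state set $Q_j$, in which no transition enters the initial state $s_j$ and all transitions entering a given state carry the same letter. (Let the states remember the last letter read.) The undirected $H$-graph $\ga_0$ has vertex set $H\times V$, where $V=\{0\}\sqcup\bigsqcup_j(Q_j\sqcup\{t_j\})$.
\begin{itemize}
\item \emph{Horizontal} edges join $(h,0)$ to $(hx,0)$ for $x\in Z$, and $(h,q)$ to $(hx,q')$ for each transition $q\to q'$ with letter $x$.
\item \emph{Vertical} edges join $(h,0)$ to $(h,q)$ for $q\in Q_j$, and $(h,q)$ to $(h,t_j)$ for accepting $q\in Q_j$.
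\end{itemize}
Paths of $\ga_0$ project to $\ga(H,Z)$ by collapsing the vertical edges.
\end{const}

\begin{lem}\label{lem:sheets}
Suppose that $g$ is represented by a word of $\cL_j$ and that $R$ divides $|g|_Z+1$. Then every geodesic of $\ga_0^{(R)}$ from $(1,s_j)$ to $(g,t_j)$ has a projection that is $R$-close to a path from $1$ to $g$ labelled by a word of $\cL_j$.
\end{lem}
\begin{proof}
A path of $\ga_0$ from $(1,s_j)$ to $(g,t_j)$ ends with a vertical edge, so it has length at least $|g|_Z+1$. An accepted word realizes this length. A geodesic therefore has no other vertical edge, and its projection is geodesic. It leaves $s_j$ along a transition, traversed forwards. It never turns to traverse a transition backwards, since it would then read $xx^{-1}$. So it spells a word of $\cL_j$. Since $R$ divides the distance, every geodesic of $\ga_0^{(R)}$ between these vertices expands to a geodesic of $\ga_0$.
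\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Hyperbolic groups have FFTP for every generating set; this is the case $\Omega=\emptyset$ of Theorem \ref{thm:123}. Conversely, suppose that every symmetric generating set of $G$ has FFTP, and let $H=H_\om$. By Proposition \ref{prop:complete} and Theorem \ref{thm:123}, all large powers of any undirected $H$-graph have (P1). Applied to a Cayley graph, this gives a symmetric generating set $Z$ of $H$ with FFTP. By Lemma \ref{lem:basic}(ii), $\cL_1=\SL(H,Z)$ is regular. Form $\ga_0$ with $k=1$, and choose $R$ so that $\ga_0^{(R)}$ has (P1).

Let $p$ be a path of defect at most $c$ in $\ga(H,Z)$ from $1$ to $g$, where $R$ divides $|g|_Z+1$. Copy $p$ into $H\times\{0\}$, add three vertical edges, and cut the result into blocks of length $R$. This gives a path of bounded defect in $\ga_0^{(R)}$ from $(1,s_1)$ to $(g,t_1)$. By (P1) and Lemma \ref{lem:sheets}, $p$ is close to the $\SL$ path from $1$ to $g$, with a constant depending only on $c$.

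Every $g$ with $|g|_Z\geq R$ is within $R$ of an element satisfying the divisibility condition. Hence any two paths of defect at most $2$ with the same endpoints are uniformly close. The sides of a geodesic bigon in $\ga(H,Z)$, whose corners may lie inside edges, are uniformly close to two such paths. A Cayley graph with uniformly thin geodesic bigons is hyperbolic \cite[Theorem 1.4]{Pap}. So every $H_\om$ is hyperbolic, and then so is $G$ \cite[Corollary 2.41]{Osin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
If $H$ is abelian, every $H$-graph has (P4), because $H$ centralizes $g$ and has finitely many orbits of vertices. So (P4) and (P5) follow from Theorem \ref{thm:criterion}.

Suppose that $G$ is not hyperbolic. Theorem \ref{thm:sharp} deals with (P1). Some $H=H_\om$ has rank at least $2$. Take a symmetric generating set $Z$ of $H$, and $a,b\in Z$ whose images are linearly independent vertices of one facet of the convex hull of $Z$ in $H\otimes\R$. The linear form defining the facet shows that all positive words in $a,b$ are geodesic. Form $\ga_0$ with $\cL_1=a^*b^*$ and $\cL_2=b^*a^*$. Let $g=a^nb^{n-1}$ with $n$ divisible by $R$. By Lemma \ref{lem:sheets}, the geodesics of $\ga_0^{(R)}$ from $(1,s_1)$ to $(g,t_1)$ follow $a^nb^{n-1}$, while those from $(1,s_2)$ to $(g,t_2)$ follow $b^{n-1}a^n$. As $n$ grows they remain similar but not close, so $\ga_0^{(R)}$ has no bicombing. By Proposition \ref{prop:complete} and Theorem \ref{thm:123}, some symmetric generating set of $G$ fails (P3), and hence (P2).
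\end{proof}

\section{Proof of Theorem \ref{thm:summary} and application to virtually abelian parabolics}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:summary}]
Clearly (a) implies (b), and (b) implies (c). Applying Theorems \ref{thm:123} and \ref{thm:45} to large cores shows that (c) implies (d). Assume (d). The same two theorems and Proposition \ref{prop:exact} give (c), and they give (b) if $G$ has no non-trivial finite normal subgroup. For the sets $I$ in the last assertion, they give (a) when combined with Lemma \ref{lem:power} and Proposition \ref{prop:complete}.
\end{proof}

\begin{rem}\label{rem:AC}
To recover \cite[Theorem 1.1]{AC}, take $T_\om=\{1\}$ in Lemma \ref{lem:enlarge}. Enlarge $Y$ to an ordered finite set $Y'$ containing the intersections $H_\om\cap H_\mu$ for $\om\neq\mu$, as well as a generating set and the $\rho$-ball of radius $2C_1$ of each $H_\om$. Complete $Y'\cap H_\om$ to a generating set $X_\om$ of $H_\om$ with \PI. The sets $X_\om-Y'$ are disjoint, so the orders extend to $X=Y\cup\bigcup_\om X_\om$. The graphs $\ga(H_\om,X_\om)$ are peripheral graphs of $\ga(G,X)$, and Theorems \ref{thm:123} and \ref{thm:45} apply.
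\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:fftp}]
(i) Let $H$ act properly and cocompactly on a graph with FFTP, with orbit representatives $o_1,\dots,o_k$. Take the vertex set $H\times\{1,\dots,k\}$, with an edge from $(h,i)$ to $(h',j)\neq(h,i)$ whenever $d(ho_i,h'o_j)\leq1$. This is an $H$-graph. The map $(h,i)\mapsto ho_i$ has finite fibers and preserves distances between distinct fibers. So FFTP lifts, by the characterization in Lemma \ref{lem:basic}(i), and Theorem \ref{thm:summary} applies.

The $1$-skeleton of a CAT(0) cube complex has FFTP by the usual argument. The first and last edges of a shortest non-geodesic subpath cross the same hyperplane. The geodesic between them lies in the carrier of that hyperplane, and pushing it across saves two edges.

(ii) A subgroup of finite index is again hyperbolic relative to proper subgroups, and it acts freely and cocompactly on the Cayley graph of $G$. Use the implication from (c) to (a).
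\end{proof}

To prove Theorem \ref{thm:growth} we keep track, as in \cite{Cannon,NS}, of the distances from the identity to the points of a moving ball. The ball crosses each coset in a single step. There are then infinitely many steps, but they can be described in Presburger arithmetic, in the spirit of \cite{Benson} and of the work on periodic graphs in \cite{NSMN}.

We use the following facts \cite{GS,ES}. A subset of $\Z^k$ is rational if and only if it is definable in $(\Z,+,<)$. Every such set is a finite disjoint union of sets $x_0+\N x_1+\dots+\N x_l$ with $x_1,\dots,x_l$ linearly independent.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $X$ be the given generating set, and let $d$ be the distance in $\ga(G,X)$.

\textbf{Step 1: normal forms.} By \cite[Proposition 4.4]{NS}, each $H_\om$ has arbitrarily large symmetric generating sets $Z_\om$ with FFTP. By Lemma \ref{lem:enlarge} we can choose them so that, for $Z=S\cup\bigcup_\om Z_\om$, each $H_\om$ is a core of $\ga(G,Z)$ with peripheral graph $\ga(H_\om,Z_\om)$. In particular, a $Z$-geodesic between two points of a coset stays in that coset. By Theorem \ref{thm:123} and Lemma \ref{lem:basic}(ii), $\cL=\SL(G,Z)$ is regular.

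A \emph{block} is a single letter, or a non-empty word over some $Z_\om$. For a block $U$, let $O(U)$ be the set of $\om$ such that $U$ is a word over $Z_\om$. Factor $W\in\cL$ as $U_1\cdots U_n$ by repeatedly removing the longest prefix that is a block. Equivalently, the first letter of $U_{j+1}$ lies in no $Z_\om$ with $\om\in O(U_j)$. Let $s_j\in G$ be the value of $U_j$, and put $g_j=s_1\cdots s_j$.

We claim that $g_0,\dots,g_n$ is $D$-taut for a uniform $D$. The factorization of $U_1\cdots U_k$ is a truncation of that of $W$, so it suffices to show that $g_j$ is near $[1,g_n]$. Apply Lemmas \ref{lem:order} and \ref{lem:core}(ii) to the path labelled by $W$. They show that $g_j$ is near $[1,g_n]$, or is an interior vertex of a subpath $u$ that lies in a coset of some $H_\om$ and starts near $[1,g_n]$. In the second case $U_j$ is followed by a letter of $Z_\om$, so it is not a word over $Z_\om$. It therefore begins before $u$, and is a word over some $Z_\mu$ with $\mu\neq\om$. The part of $u$ before $g_j$ then spells a geodesic word for an element of the finite group $H_\om\cap H_\mu$. So $g_j$ is near $u_-$, and the claim follows.

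\textbf{Step 2: computing lengths.} By Lemma \ref{lem:order}, there is a finite ball $B\ni1$, independent of $W$, such that a geodesic of $\ga(G,X)$ from $1$ to $g_n$ meets $g_1B,\dots,g_{n-1}B$ in this order. For $b\in B$ put
\[F_0(b)=d(1,b),\qquad F_j(b)=\min_{a\in B}\big(F_{j-1}(a)+d(a,s_jb)\big).\]
Then $F_n(1)$ is the least length of a path from $1$ to $g_n$ that meets these balls in order. So $F_n(1)=|g_n|_X$.

Let $\Phi$ be the finite set of functions $\varphi\colon B\to\Z$ with $\varphi(1)=0$ and $\varphi(b)-\varphi(b')\leq d(b',b)$ for all $b,b'$. For $\varphi\in\Phi$ and $s\in G$ define
\begin{align*}
m(\varphi,s)&=\min_{a\in B}\big(\varphi(a)+d(a,s)\big),\\
(\varphi\cdot s)(b)&=\min_{a\in B}\big(\varphi(a)+d(a,sb)\big)-m(\varphi,s).
\end{align*}
The triangle inequality gives $\varphi\cdot s\in\Phi$. The functions $\varphi_j=F_j-F_j(1)$ satisfy
\begin{equation}\label{eq:length}
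\varphi_j=\varphi_{j-1}\cdot s_j,\qquad |g_n|_X=\sum_{j=1}^n m(\varphi_{j-1},s_j).
\end{equation}

\textbf{Step 3: definability.} Fix $\om$, a subgroup $E\cong\Z^k$ of finite index in $H_\om$, and $t\in H_\om$. Let $a,b\in B$. By (R2), all geodesics from $a$ to the points $etb$, $e\in E$, lie in one neighborhood $\cN_r(H_\om)$. The group $E$ acts freely on the subgraph spanned by this neighborhood, with finite quotient. Choose orbit representatives, and label each edge of the quotient by $(e,1)\in E\times\Z$, where $e$ is its displacement. This automaton shows that the pairs $(e,\ell)$ such that the subgraph contains a path of length $\ell$ from $a$ to $etb$ form a rational subset of $E\times\Z$. Taking the least $\ell$, we see that $e\mapsto d(a,etb)$ is definable. Hence so are $e\mapsto m(\varphi,et)$ and $e\mapsto\varphi\cdot(et)$.

The same argument applies to the product of $\ga(H_\om,Z_\om)$ with an automaton. It shows that, for any regular language over $Z_\om$, the set of $e$ such that $et$ is the value of one of its words is definable.

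\textbf{Step 4: the automaton.} Consider the finitely many triples $\sigma=(q,O,\varphi)$, where $q$ is a state of a deterministic automaton for $\cL$, $O\subseteq\Omega$ and $\varphi\in\Phi$. Let $D(\sigma,\sigma')\subseteq G\times\Z$ be the set of pairs $(s,m(\varphi,s))$, where $s$ is the value of a block $U$ such that
\begin{itemize}
\item $U$ leads from $q$ to $q'$;
\item the first letter of $U$ lies in no $Z_\om$ with $\om\in O$;
\item $O(U)=O'$ and $\varphi\cdot s=\varphi'$.
\end{itemize}
A \emph{run} is a sequence of triples from $(q_0,\emptyset,\varphi_0)$, with $q_0$ initial, to a triple with accepting first entry, together with an element of $D(\sigma,\sigma')$ for each step. Each word of $\cL$ determines a run, and every run arises in this way. By \eqref{eq:length}, the product of the labels of the run of a word with value $g$ is $(g,|g|_X)$. Since $\cL$ has exactly one word for each element, runs correspond bijectively to elements of $G$.

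If $O'=\emptyset$, then $D(\sigma,\sigma')$ is finite. Otherwise pick $\om\in O'$ and split $H_\om$ into the sets $Et$. By Step 3, $D(\sigma,\sigma')$ is a finite disjoint union of sets
\[\{x_0x_1^{n_1}\cdots x_l^{n_l}(t,0): n_i\in\N\},\qquad x_i\in E\times\Z,\]
in which the exponents are unique. Replace each such set by a path from $\sigma$ to $\sigma'$ that carries one loop for each of $x_1,\dots,x_l$, at distinct new vertices. Add a single terminal vertex, reached from the accepting triples by edges labelled $(1,0)$. Delete all vertices that lie on no path from the initial to the terminal vertex. We obtain a finite graph with labels in $G\times\Z$, in which each pair $(g,|g|_X)$ labels exactly one such path and no other pair does.

Call the $\Z$-coordinate the \emph{weight}. Every non-empty cycle has positive weight, since otherwise repeating it would give infinitely many elements of bounded length. Let $\mu(v)$ be the least weight of a path from the initial vertex to $v$. Replace the weight $m$ of each edge $v\to v'$ by $\mu(v)+m-\mu(v')\geq0$. This changes neither the weights of cycles nor those of paths from the initial to the terminal vertex, at both of which $\mu$ vanishes. Read a label $(g,m)$ as $gz^m\in\N G[z]$. The complete growth series is then recognized by a finite automaton over $\N G[z]$ with no cycle of degree zero. By the Kleene--Sch\"utzenberger theorem (see \cite[Section 1]{BB}), it is $\N G$-rational. Sending each $g$ to $1$ shows that the growth series is rational.
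\end{proof}

\end{document}
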